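\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\LL}{{}^{\rm L}}

\begin{document}

\title[Sylow subgroups and $\gamma$-factors]{Sylow subgroups and the \\ Langlands-Shahidi $\gamma$-factors for ${\rm GL}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bf G$ be a product of Weil restrictions of $\GL_1$ and $\GL_2$ over a non-archimedean local field. Henniart and Lomel\'i showed that the Langlands-Shahidi $\gamma$-factors of $\bf G$, among them the Asai cube factors, agree with those given by the local Langlands correspondence. We give a shorter proof, which is the same in every characteristic. The new ingredient is an elementary lemma: a finite Galois extension of local fields comes from a Galois extension of global fields with the same group, all of whose other decomposition groups are nilpotent. This lemma replaces the classification of two-dimensional local Galois representations, the special treatment of residue characteristic $2$, and the Katz-Gabber theorem.
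\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\psi$ be a non-trivial character of a non-archimedean local field $F$. For a generic irreducible representation $\pi$ of a quasi-split group over $F$, and for suitable representations $r$ of the $L$-group, a $\gamma$-factor can be defined in two ways. One is the Langlands-Shahidi method \cite{Sh1990,Lo}. The other, available once $\pi$ has a Langlands parameter $\phi_\pi$, is to take the Langlands-Deligne factor of $r\circ\phi_\pi$. The two are expected to agree:
\begin{equation}\label{maineq}
   \gamma(s,\pi,r,\psi) = \gamma(s,r \circ \phi_\pi,\psi).
\end{equation}

\subsection{} The motivating example is $\GL_2(E)$, with $E/F$ separable and cubic. A quasi-split group of type $D_4$ provides a representation $r$ of dimension $8$, the Asai cube, and $r\circ\phi_\pi$ is then a tensor induction from $E$ to $F$. Since a global cubic extension splits at many places, it is natural to work with a class of groups stable under localization. Following Henniart and Lomel\'i \cite{HL}, a group of \emph{$\GL_n$-kind} is a finite product
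\begin{equation}\label{kind}
   {\bf G} = \prod_i \Res_{E_i/F}\GL_{n_i}, \qquad n_i\leq n,
\end{equation}
with each $E_i/F$ finite and separable. For $n=2$, the parameter $\phi_\pi$ is provided by \cite{Ku,BH}. The representations $r$ reached by the Langlands-Shahidi method are called \emph{LS-representations}; see \S~\ref{notation}. Our purpose is to give a short proof of the main theorem of \cite{HL}.

\begin{theorem}\label{main}
Let $F$ be a non-archimedean local field of any characteristic, ${\bf G}/F$ a group of $\GL_2$-kind, and $r$ an LS-representation of $\LL G$. Then \eqref{maineq} holds for every generic irreducible smooth representation $\pi$ of ${\bf G}(F)$ and every non-trivial character $\psi$ of $F$.
\end{theorem}

\subsection{} The proof in \cite{HL} realizes $\phi_\pi$ as a local component of a global parameter known to be automorphic, and compares two functional equations. Such comparisons had been made in special cases by Ramakrishnan, Kim and Krishnamurthy; see \cite[\S~1.5]{HL}. The difficulty is to control the other local components, for which \eqref{maineq} must already be known.

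Henniart and Lomel\'i distinguish four cases: dihedral or not, in characteristic zero or not. They use the classification of irreducible two-dimensional representations of the Weil group, by which the non-dihedral ones occur only in residue characteristic $2$ \cite{We}. These are kept away from the other places by choosing a number field with a single dyadic place or, in characteristic $2$, by the Katz-Gabber theorem on coverings of the projective line \cite{Ka}. In positive characteristic there is also the proof of Gan and Lomel\'i \cite{GaLo}, which rests on Poincar\'e series and on the global Langlands correspondence over function fields. Another approach to \eqref{maineq}, carried out for exterior and symmetric squares in \cite{CST}, requires an analytic proof of stability under highly ramified twists.

\subsection{Remark} A number field with a single dyadic place, as chosen in \cite[Remark~3.2(i) and \S~3.5]{HL}, is not always available. For $F=\mathbb{Q}_2$ the base field would have to be $\mathbb{Q}$. If the local Galois extension to be globalized contains the unramified extension of degree $8$, one would obtain a cyclic extension of $\mathbb{Q}$ of degree $8$ in which $2$ is inert, and there is none \cite{Wa}. The proof below does not need such a choice.

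\subsection{} Here is the argument. Suppose first that the parameter is induced from characters. We extend these to id\`ele class characters in such a way that only principal series occur at the other finite places, and \eqref{maineq} follows. In general we may assume that the parameter factors, up to unramified twists, through a finite Galois group $\Gamma$. We realize $\Gamma$ over a global field so that all the other decomposition groups are nilpotent. Irreducible representations of nilpotent groups are induced from characters, so the first case applies at all the other finite places, and \eqref{maineq} follows again.

The realization of $\Gamma$ is Lemma~\ref{fields}. It is the new step, and it uses only Krasner's lemma, weak approximation and Sylow's theorem. It combines two familiar devices: killing ramification by a base change with prescribed completions, as in \cite{Fr}, and the coprimality of the indices of the Sylow subgroups, as in restriction-corestriction arguments. The rest is a streamlined form of \cite[\S\S~3.1--3.4]{HL}, and the auxiliary split place in \S~\ref{monomial} is borrowed from \cite[\S~3.6]{HL}; all of it is proved here. Like \cite{HL}, we take as known the basic properties of the two kinds of $\gamma$-factors and the automorphy of solvable two-dimensional representations. These are stated in \S~\ref{LS}.

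\section{LS factors and Galois factors}\label{LS}

\subsection{Notation}\label{notation} The Weil group of a local or global field $K$ is written $\W_K$. Its representations are complex, continuous and semisimple. Characters need not be unitary, and class field theory identifies those of $\W_K$ with those of $K^\times$ or $\A_K^\times/K^\times$.

Let $\bf G$ be as in \eqref{kind}, over a local or global field. Consider a quasi-split connected reductive group $\bf H$, a parabolic subgroup ${\bf P}={\bf L}{\bf N}$, and a homomorphism $\iota:{\bf L}\to{\bf G}$ inducing a separable isogeny of derived groups. This isogeny is an isomorphism, as its target is simply connected. An \emph{LS-representation} of $\LL G$ is one of the form $r=\rho\circ\LL\iota$, where $\rho$ is a subrepresentation of the adjoint representation of $\LL L$ on the Lie algebra $\LL\mathfrak{n}$ of the dual unipotent radical.

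Over a local field, $\gamma(s,\pi,r,\psi)$ is by definition the Langlands-Shahidi factor attached to $\rho$ and a generic constituent of $\pi\circ\iota$. In \cite{HL} the representation $\rho$ is irreducible. We allow sums, the factor of a sum being the product of the factors, so that LS-representations are stable under localization and under restriction to Levi subgroups of $\bf G$.

\subsection{Properties of the LS factors}\label{LS:props} The factors are non-zero meromorphic functions of $s$. The following properties come with their construction, for which we refer to \cite[Theorem~3.5]{Sh1990} in characteristic zero and to \cite{Lo} in positive characteristic. In (i)--(iii), $\pi$ is a generic irreducible representation over a local field $F$.

\begin{enumerate}
\item[(i)] \emph{(Multiplicativity).} If $F$ is non-archimedean and $\pi$ is a constituent of the normalized induction of a generic irreducible representation $\tau$ of a Levi subgroup $M$, then $\gamma(s,\pi,r,\psi)=\gamma(s,\tau,r|_{\LL M},\psi)$.
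\item[(ii)] \emph{(Tori and archimedean fields).} Equality \eqref{maineq} holds if $\bf G$ is a torus or if $F$ is archimedean.
\item[(iii)] \emph{(Change of $\psi$).} Replacing $\psi$ by $\psi^a:x\mapsto\psi(ax)$ multiplies $\gamma(s,\pi,r,\psi)$ by $\omega(a)|a|^{\dim(r)(s-1/2)}$, for a character $\omega$ of $F^\times$ depending only on $\pi$ and $r$.
\item[(iv)] \emph{(Functional equation).} Let $\bf G$ and $r$ be given over a global field $k$. Let $\Pi$ be a cuspidal automorphic representation of ${\bf G}(\A_k)$, which is necessarily globally generic, and $\Psi$ a non-trivial character of $\A_k/k$. For every large enough finite set $S$ of places, there is an equality of meromorphic functions
\[
   L^S(s,\Pi,r)=\prod_{v\in S}\gamma(s,\Pi_v,r_v,\Psi_v)\cdot L^S(1-s,\Pi,r^\vee).
\]
\end{enumerate}

For tori, (ii) is the computation of local coefficients in rank one, see \cite{KS} and \cite[\S~1.3]{Lo}. The archimedean case is \cite{Sh1985}.

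\subsection{Properties of the Galois factors}\label{Gal:props} The $\gamma$-factor of a Weil-Deligne representation depends only on the underlying representation of the Weil group \cite[(4.1.6)]{Ta}, so we ignore monodromy operators. The factor $\gamma(s,r\circ\phi_\pi,\psi)$ satisfies (iii) with $\det(r\circ\phi_\pi)$ in place of $\omega$ \cite[\S~3.4]{Ta}. If $k$ is global, $R$ is a representation of $\W_k$ and $S$ is large enough, then by \cite[(3.5.3)]{Ta}
\begin{equation}\label{GalFE}
   L^S(s,R)=\prod_{v\in S}\gamma(s,R_v,\Psi_v)\cdot L^S(1-s,R^\vee).
\end{equation}

By Shapiro's lemma, a parameter for the group \eqref{kind} amounts to a family $(\sigma_i)$, where $\sigma_i$ is a representation of $\W_{E_i}$ of dimension $n_i$ \cite[\S\S~5 and 8.4]{Bo}. The same holds over global fields, compatibly with localization. The family of $\pi=\bigotimes\pi_i$ consists of the parameters of the $\pi_i$.

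Call a family $(\sigma_i)$ over a non-archimedean field $F$ \emph{good} if \eqref{maineq} holds for the generic representation $\pi$ with this family, for all LS-representations $r$ and all $\psi$. Theorem~\ref{main} says that every family with $\dim\sigma_i\leq 2$ is good. Passing from $\pi$ to its supercuspidal support replaces the $\sigma_i$ by their irreducible constituents \cite[\S~33]{BH}. This does not change the right side of \eqref{maineq}, nor, by (i), the left side. Hence:
\begin{equation}\label{reduction}
   \text{\emph{A family is good if the family of its irreducible constituents is good.}}
\end{equation}
In particular, by (ii), a family of sums of characters is good.

\subsection{Solvable representations} Our last input is the following.

\begin{theorem}[Jacquet-Langlands, Langlands, Tunnell]\label{LT}
Let $K$ be a global field and $\Sigma$ an irreducible representation of $\W_K$ of dimension $d\leq 2$, with solvable image. There is a cuspidal automorphic representation $\Pi$ of $\GL_d(\A_K)$ such that $\Pi_w$ has parameter $\Sigma_w$ at every place $w$.
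\end{theorem}

For $d=1$ this is class field theory. For $d=2$ see \cite[\S~12]{JL} when $\Sigma$ is induced or $K$ is a function field, and \cite{La,Tu} otherwise. The passage from almost all places to all places is recalled in \cite[\S~4]{Ge}.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{} Let $\Et/F$ be a finite Galois extension of non-archimedean local fields. Its group $\Gamma$ is solvable. A \emph{model} of $\Et/F$ is a Galois extension $l/k$ of global fields, with a place $v_0$ of $k$ and compatible identifications $k_{v_0}=F$ and $l\otimes_kF=\Et$. Then $\Gal(l/k)=\Gamma$, and the intermediate fields of $l/k$ correspond to those of $\Et/F$. Each of them has a single place above $v_0$, which we also call $v_0$.

\begin{lemma}\label{fields}
The extension $\Et/F$ has a model in which the decomposition group at each place $v\neq v_0$ is cyclic or of prime power order, hence nilpotent.
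\end{lemma}

\begin{proof}
We use Krasner's lemma in the following form. If $f$ is a monic separable polynomial over a non-archimedean local field $K$, then $K[X]/(g)\simeq K[X]/(f)$ for every monic $g$ of the same degree close enough to $f$.

We first construct some model. View $F$ as a completion of a global field $k_0$. By Krasner's lemma, $\Et=F[X]/(f)$ for some separable $f\in k_0[X]$. The roots of $f$ generate over $k_0$ a global field $l'$ which is dense in $\Et$ and stable under $\Gamma$. With $k'=l'\cap F$, the extension $l'/k'$ is a model. Let $v_0'$ be its distinguished place, and $T$ the finite set of the other finite places of $k'$ which ramify in $l'$.

We now make a base change. We may assume $N=|\Gamma|>1$. For each prime $q$ dividing $N$, let $F_q\subset\Et$ be the fixed field of a Sylow $q$-subgroup of $\Gamma$. The degree $[F_q:F]$ divides $N$ and is prime to $q$, so these degrees have no common factor. Hence there are integers $a_q\geq0$ and $b\geq1$ with
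\[
   1+\sum_q a_q[F_q:F]=bN.
\]
Thus the \'etale algebras
\[
   A_{v_0'}=F\times\prod_qF_q^{\,a_q},\qquad
   A_u=(l'\otimes_{k'}k'_u)^b\quad(u\in T)
\]
all have degree $bN$. Each is defined by a monic separable polynomial, since its base field is infinite. Approximating these polynomials simultaneously by one with coefficients in $k'$, we get an \'etale $k'$-algebra $A$ with $A\otimes_{k'}k'_u\simeq A_u$ for all $u\in T\cup\{v_0'\}$.

The first factor $F$ of $A_{v_0'}$ is the completion of one of the field factors $k$ of $A$ at a place $v_0$. Put $l=l'\otimes_{k'}k$. As $l\otimes_kk_{v_0}=\Et$ is a field, so is $l$, and $l/k$ is a model. Let $v\neq v_0$ be a place of $k$, lying above the place $u$ of $k'$.
\begin{itemize}
\item If $u=v_0'$, then $k_v\simeq F_q$ for some $q$, and the decomposition group is isomorphic to the $q$-group $\Gal(\Et/F_q)$.
\item If $u\in T$, then $l'$ embeds in $k_v$ over $k'$, and the decomposition group is trivial.
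\item Otherwise $v$ is archimedean or unramified in $l$, and the decomposition group is cyclic.\qedhere
\end{itemize}
\end{proof}

\subsection{} Next comes a standard fact about characters.

\begin{lemma}\label{characters}
Let $K$ be a global field, $u_0$ a finite place and $u_1$ any other place. Every character $\chi$ of $K_{u_0}^\times$ is the component at $u_0$ of a character of $\A_K^\times/K^\times$ which is unramified at all finite places outside $\{u_0,u_1\}$.
\end{lemma}

\begin{proof}
Let $U\subset\A_K^\times$ be the product of the unit groups at the finite places other than $u_1$. It is compact, and it meets $K^\times$ trivially because its elements have component $1$ at $u_1$. So $U$ is a closed subgroup of $\A_K^\times/K^\times$, and its unitary character $x\mapsto\chi(x_{u_0})$ extends to a character $\mathcal{X}$ of that group. The quotient $\chi/\mathcal{X}_{u_0}$ is unramified, hence equal to $|\cdot|_{u_0}^z$ for some $z\in\mathbb{C}$. Take $\mathcal{X}\,|\cdot|^z$.
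\end{proof}

\subsection{}\label{setting} By \eqref{reduction}, it is enough to treat families $(\sigma_i)$ of irreducible representations. Fix such a family, the corresponding $\pi$, and an LS-representation $r$ coming from $({\bf H},{\bf P},\iota,\rho)$. Let $\Et/F$ be a finite Galois extension which splits $\bf G$ and $\bf H$, and so contains the $E_i$. Let $l/k$ be a model of $\Et/F$, and let $l_i\subset l$ correspond to $E_i$.

\begin{lemma}\label{comparison}
Suppose that each $\sigma_i$ is the component at $v_0$ of a representation $\Sigma_i$ of $\W_{l_i}$ with solvable image, and that the family $(\Sigma_{i,w})_{i,\,w|v}$ is good for every finite place $v\neq v_0$ of $k$. Then \eqref{maineq} holds for $\pi$, $r$ and every $\psi$.
\end{lemma}

\begin{proof}
Choose a pinning of $\bf H$ over $F$ for which $\bf P$ and $\bf L$ are standard, and carry the resulting pinning of $\bf L$ to $\bf G$ by $\iota$. The pinned quasi-split groups ${\bf H}$, ${\bf L}$, ${\bf G}$ and the maps between them are then determined by based root data with an action of $\Gamma$ and equivariant maps between these \cite[\S\S~1--2]{Bo}. As $\Gamma=\Gal(l/k)$, the same data define groups and maps over $k$, with the same dual groups and the same action of $\Gamma$. So $r$ is the component at $v_0$ of an LS-representation, still written $r$, for the group ${\bf G}_k=\prod_i\Res_{l_i/k}\GL_{n_i}$.

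Each $\Sigma_i$ is irreducible because $\sigma_i$ is. Let $\Phi:\W_k\to\LL G_k$ be the parameter given by $(\Sigma_i)$. Theorem~\ref{LT} provides a cuspidal automorphic representation $\Pi$ of ${\bf G}_k(\A_k)$ such that $\Pi_v$ has parameter $\Phi_v$ for all $v$. In other words $\Pi_v$ has family $(\Sigma_{i,w})_{i,\,w|v}$; in particular $\Pi_{v_0}\simeq\pi$. The partial $L$-functions in (iv) are those in \eqref{GalFE} for $R=r\circ\Phi$. Therefore
\[
   \prod_{v\in S}\gamma(s,\Pi_v,r_v,\Psi_v)=\prod_{v\in S}\gamma(s,r_v\circ\Phi_v,\Psi_v)
\]
for every non-trivial character $\Psi$ of $\A_k/k$ and every large enough $S\ni v_0$. The factors at $v\neq v_0$ agree, by hypothesis if $v$ is finite and by (ii) otherwise. This gives \eqref{maineq} for $\psi=\Psi_{v_0}$.

Now fix $\Psi$. Every $\psi$ has the form $\Psi_{v_0}^a$ with $a\in F^\times$. By (iii) and its Galois analogue, the quotient of the two sides of \eqref{maineq} is a continuous character of $a$. Applying the above to $\Psi^a$ shows that it is trivial on the dense subgroup $k^\times$, so it is trivial.
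\end{proof}

\subsection{}\label{monomial} We claim that \emph{a family is good if all its irreducible constituents are induced from characters}.

By \eqref{reduction} we may assume that each $\sigma_i$ is irreducible, and induced from a character $\chi_i$ of $\W_{D_i}$, where $D_i/E_i$ is separable of degree $n_i$. Given $r$, take $\Et$ in \S~\ref{setting} to contain the $D_i$, and take any model $l/k$. Let $m_i\subset l$ correspond to $D_i$. Choose a place $v_1\neq v_0$ of $k$ which splits completely in $l$. By Lemma~\ref{characters}, $\chi_i$ is the component at $v_0$ of a character $\mathcal{X}_i$ of $\W_{m_i}$ which is unramified at the finite places not above $v_0$ or $v_1$. Put
\[
   \Sigma_i=\Ind_{m_i/l_i}\mathcal{X}_i,\qquad\text{so that}\qquad
   \Sigma_{i,w}=\bigoplus_{u|w}\Ind_{m_{i,u}/l_{i,w}}\mathcal{X}_{i,u}.
\]
Then $\Sigma_{i,v_0}=\sigma_i$. The image of $\Sigma_i$ is solvable, since $\Sigma_i(\W_l)$ is abelian and $\Gamma$ is solvable.

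Let $w\neq v_0$ be a finite place of $l_i$, and $u$ a place of $m_i$ above it. Either $m_{i,u}=l_{i,w}$, or $\mathcal{X}_{i,u}$ is unramified and so is a power of the absolute value. In both cases $\mathcal{X}_{i,u}$ extends to a character of $\W_{l_{i,w}}$, and this character occurs in $\Sigma_{i,w}$ by Frobenius reciprocity. As $n_i\leq2$, it follows that $\Sigma_{i,w}$ is a sum of characters. The families at the finite places $v\neq v_0$ are therefore good, and Lemma~\ref{comparison} proves the claim.

\subsection{}\label{general} Finally, let $(\sigma_i)$ be any family of irreducible representations of dimension at most $2$. Write $\sigma_i=\tau_i\otimes|\cdot|^{z_i}$, where $z_i\in\mathbb{C}$ and $\tau_i$ has finite image \cite[(2.2.1)]{Ta}. Given $r$, take $\Et$ in \S~\ref{setting} so large that each $\tau_i$ factors through $\Gal(\Et/E_i)$, and take the model $l/k$ of Lemma~\ref{fields}. View $\tau_i$ as a representation of $\Gal(l/l_i)$, and put
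\[
   \Sigma_i=\tau_i\otimes|\cdot|^{z_i},
\]
where $|\cdot|$ is now the id\`ele norm of $l_i$. Then $\Sigma_i$ has solvable image and $\Sigma_{i,v_0}=\sigma_i$.

At a finite place $w\neq v_0$ of $l_i$, the decomposition group of $l/l_i$ is a subgroup of a nilpotent group, hence nilpotent. Its irreducible representations are induced from characters \cite[\S~8.5]{Se}, and so are their unramified twists. By \S~\ref{monomial}, the families $(\Sigma_{i,w})_{i,\,w|v}$ are good for all finite $v\neq v_0$. Lemma~\ref{comparison} now shows that $(\sigma_i)$ is good, and Theorem~\ref{main} follows from \eqref{reduction}. \qed

\section{Consequences}

\subsection{The Asai cube} That the Asai cube is an LS-representation is a computation with root data, made in \cite[\S~5]{HL}. So if $E/F$ is separable and cubic, and $\pi$ is a generic irreducible representation of $\GL_2(E)$ with parameter $\sigma$, Theorem~\ref{main} identifies the Asai cube $\gamma$-factor of $\pi$ with the $\gamma$-factor of the tensor induction of $\sigma$. The deductions of stability and of the equality of $L$- and $\varepsilon$-factors in \cite[\S~4]{HL} are unchanged.

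\subsection{Groups of $\GL_n$-kind} Since no classification of representations was used, the proof extends to higher rank whenever Theorem~\ref{LT} does.

\begin{corollary}
Fix $n\geq1$ and a characteristic. Suppose that the statement of Theorem~\ref{LT} holds for all $d\leq n$ and all global fields of that characteristic. Then Theorem~\ref{main} holds for groups of $\GL_n$-kind in that characteristic.
\end{corollary}

\begin{proof}
With the local Langlands correspondence for $\GL_n$, \S\S~\ref{notation}--\ref{Gal:props} apply for every $n$. We argue by induction on $n$, the case $n=1$ being (ii). Apart from Theorem~\ref{LT}, the bound $n_i\leq2$ was used only at the end of \S~\ref{monomial}. There $\Sigma_{i,w}$ still contains a character, so for $n\geq2$ its irreducible constituents have dimension less than $n$. The families at $v\neq v_0$ are then good by \eqref{reduction} and the induction hypothesis.
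\end{proof}

In positive characteristic the hypothesis holds for all $n$ by \cite{Laf}, and we recover the result of \cite{GaLo} for these groups. In characteristic zero it is the solvable case of the strong Artin conjecture for Weil groups.

\end{document}
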